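\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,hyperref,fullpage}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Unique Pseudo-Expectations]{Unique Pseudo-Expectations for\\ Arbitrary $C^*$-Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

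\begin{abstract}
Let $\A \subseteq \B$ be any inclusion of $C^*$-algebras. We prove that it has a unique pseudo-expectation if and only if an averaged form of Kishimoto's condition holds. For regular inclusions no averaging is needed, so uniqueness is equivalent to aperiodicity. Moreover, every regular hereditarily essential inclusion is aperiodic. In general averaging is needed, even for an inclusion of CAR algebras with a faithful conditional expectation. These results settle questions of Kwa\'sniewski--Meyer and Zarikian. As an application, a separable $C^*$-algebra has an injective regular monotone completion only if it has an essential type I ideal.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{$C^*$-inclusion} we mean a pair $\A \subseteq \B$ of non-zero $C^*$-algebras. Neither units nor separability are assumed. A \emph{pseudo-expectation}, in the sense of Pitts \cite{Pitts}, is a contractive completely positive (ccp) map $\theta:\B \to I(\A)$ which fixes $\A$, where $I(\A)$ is Hamana's injective envelope. Such maps always exist. This paper determines when there is only one.\\

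The model result is due to Zarikian \cite{Z19}. If a discrete group $G$ acts on a unital $C^*$-algebra $\A$, then $\A \subseteq \A \rtimes_r G$ (or $\A \subseteq \A \rtimes G$) has a unique pseudo-expectation precisely when the action is properly outer. Kwa\'sniewski and Meyer extended proper outerness to all inclusions. Write $\bbH(\A)$ for the set of non-zero hereditary subalgebras of $\A$. They call $\A \subseteq \B$ \emph{aperiodic} if for all $x \in \B$, $\D \in \bbH(\A)$, and $\eps > 0$, there is $d \in \D_+$ with
\begin{equation} \label{aperiodic}
    \|d\| = 1 \quad \text{and} \quad \dist(dxd,\A) < \eps.
\end{equation}
They proved that aperiodicity implies uniqueness of the pseudo-expectation \cite[Thm.~3.6]{KM22}, and they obtained the converse for inverse semigroup crossed products, provided $\A$ has an essential ideal which is separable, simple, or type I. Whether the converse always holds is asked in \cite[Rmk.~7.5]{KM22} and again in \cite{Z26}.\\

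A second problem concerns \emph{hereditarily essential} inclusions, those for which every non-zero ideal of every intermediate $C^*$-algebra meets $\A$ non-trivially. Equivalently, every pseudo-expectation is faithful (\cite[Thm.~3.5]{PZ}; see \cite{Z24} for the non-unital case). Zarikian showed that this does not force uniqueness. He asked whether it forces uniqueness, or even aperiodicity, when the inclusion is \emph{regular} \cite[Question~3.2.1]{Z24}. Regularity means that $\B$ is the closed span of the \emph{normalizers}, the elements $n \in \B$ with $n\A n^* \cup n^*\A n \subseteq \A$. Positive answers are known for abelian $\A$ and for twisted crossed products (see \cite{Z24}). The best results so far are those of \cite{KM26}, which cover simple $\A$ and topologically graded inclusions (that is, exotic inverse semigroup crossed products).\\

In this paper we solve both problems. Call $\A \subseteq \B$ \emph{aperiodic on average} if for all $x \in \B$, $\D \in \bbH(\A)$, and $\eps > 0$, there are finitely many $d_1,\dots,d_m \in \D$ with
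\begin{equation} \label{average}
    \Big\|\sum_i d_i^*d_i\Big\| = 1 \quad \text{and} \quad \dist\Big(\sum_i d_i^*xd_i,\A\Big) < \eps.
\end{equation}
Our main result is that \emph{an arbitrary $C^*$-inclusion has a unique pseudo-expectation if and only if it is aperiodic on average} (Theorem \ref{main}). For regular inclusions, uniqueness is equivalent to aperiodicity itself (Theorem \ref{regular}), which contains the pseudo-expectation theorem of \cite{Z19}. Every regular hereditarily essential inclusion is aperiodic (Theorem \ref{essential}).\\

Without regularity, uniqueness does not imply aperiodicity. It fails to do so even for an inclusion of CAR algebras whose only pseudo-expectation is a faithful conditional expectation (Theorem \ref{CAR}). In fact, the two properties agree for all inclusions of a given $\A$ if and only if $\A$ has an essential type I ideal (Theorem \ref{dichotomy}). For separable $\A$ without such an ideal, $\A \subseteq I(\A)$ is already a counterexample, and consequently the regular monotone completion of $\A$ is not injective (Corollary \ref{completion}). We also show that uniqueness passes to arbitrary corners, answering another question from \cite{Z26}.\\

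Our method is to assemble pseudo-expectations from extensions of irreducible representations, which are selected by a minimax argument. The use of excision \cite{AAP} to connect aperiodicity with extensions of pure states comes from \cite{KM22}, and the use of convexity of numerical ranges goes back to Kishimoto \cite{K81}. Condition \eqref{average} is in the tradition of Dixmier and Powers averaging; see \cite{AKN} for a recent link between the latter and equivariant pseudo-expectations.

\section{Preliminaries}

\subsection{Hamana's Injective Envelope}

Let $\tilde{\A}$ be the minimal unitization of $\A$. The injective envelope $I(\A) = I(\tilde{\A})$ is a monotone complete unital $C^*$-algebra containing $\tilde{\A}$ \cite{H79,H81}, \cite[Ch.~4]{BL}. It is \emph{injective}, so ccp maps into it extend from $C^*$-subalgebras. It is also \emph{rigid}: the identity is the only ccp map $I(\A) \to I(\A)$ which fixes $\A$. We will often use the fact that a ccp map which is multiplicative on $\A$ is an $\A$-bimodule map.

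\subsection{Extensions of Irreducible Representations}

Fix a $C^*$-inclusion $\A \subseteq \B$. The letter $\pi$ always denotes an irreducible representation of $\A$, on a Hilbert space $H_\pi$. Let $\Ext(\pi)$ be the set of ccp maps $\Phi:\B \to B(H_\pi)$ which extend $\pi$. It is non-empty, convex, and compact in the point-weak* topology.

Let $\pi$ run through a set of representatives for the spectrum of $\A$. By injectivity there is a ccp map $\Gamma:\prod_\pi B(H_\pi) \to I(\A)$ with $\Gamma((\pi(a))_\pi) = a$, $a \in \A$. So any choice of maps $\Phi_\pi \in \Ext(\pi)$ can be \emph{glued} into a pseudo-expectation
\[
    \theta(x) = \Gamma((\Phi_\pi(x))_\pi), ~ x \in \B.
\]

For $\D \in \bbH(\A)$, put $H_\pi^{\D} = \overline{\pi(\D)H_\pi}$. If this space is non-zero, then $\D$ acts irreducibly on it. Write $\omega_\xi = \langle \,\cdot\, \xi,\xi \rangle$, and let $S_\pi^{\D}$ be the convex set of finite sums $\rho = \sum_i \omega_{\xi_i}$ with $\xi_i \in H_\pi^{\D}$ and $\sum_i \|\xi_i\|^2 = 1$. For $x \in \B$, define a compact convex subset of $\bbC$ by
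\[
    K_\rho(x) = \{\rho(\Phi(x)): \Phi \in \Ext(\pi)\}.
\]
We write $K_\xi(x)$ when $\rho = \omega_\xi$. The states $\omega_\xi \circ \Phi$ are exactly the state extensions to $\B$ of the pure state $\omega_\xi \circ \pi$. (Given an extension, compress its GNS representation to the cyclic subspace for $\A$.) If $\rho \in S_\pi^{\D}$ and $\xi \in H_\pi^{\D}$ is a unit vector, Kadison's transitivity theorem gives $c_i \in \D$ with $\pi(c_i)\xi = \xi_i$. Then
\begin{equation} \label{kadison}
    K_\rho(x) = K_\xi\Big(\sum_i c_i^*xc_i\Big) \quad \text{and} \quad K_\xi\Big(\sum_i c_i^*c_i\Big) = \{1\}.
\end{equation}

\begin{lemma} \label{minimax}
Fix $\pi$, $\D \in \bbH(\A)$, $x_1,\dots,x_l \in \B_{sa}$, and $\gamma \in \mathbb{R}$. Suppose that for each $\rho \in S_\pi^{\D}$ there are $\Phi_1,\dots,\Phi_l \in \Ext(\pi)$ with $\sum_j \rho(\Phi_j(x_j)) \geq \gamma$. Then there are $\Phi_1,\dots,\Phi_l \in \Ext(\pi)$ such that the compression of $\sum_j \Phi_j(x_j)$ to $H_\pi^{\D}$ is at least $\gamma$.
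\end{lemma}

\begin{proof}
We may assume $H_\pi^{\D} \neq 0$. The function $\sum_j \rho(\Phi_j(x_j))$ on $\Ext(\pi)^l \times S_\pi^{\D}$ is affine and continuous in each of its two variables, and $\Ext(\pi)^l$ is compact. By the minimax theorem \cite{Sion}, the supremum over $(\Phi_j)$ of the infimum over $\rho$ is at least $\gamma$. The supremum is attained, by upper semicontinuity.
\end{proof}

\subsection{Aperiodicity}

A state $\psi$ of $\B$ (or of $\A$) is \emph{supported on} $\D \in \bbH(\A)$ if $\|\psi|_{\D}\| = 1$. In that case $\psi(x) = \lim_\nu \psi(e_\nu xe_\nu)$ for any approximate unit $(e_\nu)$ of $\D$. For $x \in \B$, set
\[
    W_{\D}(x) = \{\psi(x): \psi \text{ is a state of } \B \text{ supported on } \D\}.
\]
This set shrinks with $\D$, and it contains $K_\rho(x)$ for all $\rho \in S_\pi^{\D}$. If $\omega$ is a state and $d \in \D$, then $\omega(d^* \,\cdot\, d)$ is $\omega(d^*d)$ times a state supported on $\D$. Since the norm is at most twice the numerical radius, we have for all $d \in \D$:
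\begin{align}
    W_{\D}(x) \subseteq \{z: |z - \lambda| \leq \eps\} &\implies \|d^*xd - \lambda d^*d\| \leq 2\eps\|d\|^2, \label{disc}\\
    x = x^*, ~ W_{\D}(x) \subseteq [\gamma,\infty) &\implies d^*xd \geq \gamma d^*d. \label{ray}
\end{align}

The next two lemmas are variants of arguments from \cite{KM22}.

\begin{lemma} \label{excision}
Let $x \in \B$, $\D \in \bbH(\A)$, and let $\xi \in H_\pi^{\D}$ be a unit vector. If $U \subseteq \bbC$ is an open set containing $K_\xi(x)$, then there is $\D_0 \in \bbH(\D)$ such that $\xi \in H_\pi^{\D_0}$ and $W_{\D_0}(x) \subseteq U$.
\end{lemma}

\begin{proof}
The state $\phi = \omega_\xi \circ \pi$ is pure on $\D$. By \cite[Prop.~2.2]{AAP}, there is a net of positive norm-one elements $a_\nu \in \D$ such that $\phi(a_\nu) = 1$ and $\|a_\nu da_\nu - \phi(d)a_\nu^2\| \to 0$ for all $d \in \D$. Let $\D_\nu$ be the hereditary subalgebra generated by $(a_\nu - 1/2)_+$, so that $\xi \in H_\pi^{\D_\nu}$. Suppose that for each $\nu$ there is a state $\psi_\nu$ supported on $\D_\nu$ with $\psi_\nu(x) \notin U$. It takes the value $1$ on the spectral projection of $a_\nu$ for $(1/2,1]$, and so
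\[
    |\psi_\nu(d) - \phi(d)| \leq 4\|a_\nu da_\nu - \phi(d)a_\nu^2\| \to 0, ~ d \in \D.
\]
Thus a weak* cluster point $\psi$ of $(\psi_\nu)$ agrees with $\phi$ on $\D$. It is therefore a state supported on $\D$, and it agrees with $\phi$ on $\A$. Hence $\psi(x) \in K_\xi(x) \setminus U$, a contradiction.
\end{proof}

\begin{lemma} \label{local}
For $x \in \B$, the following are equivalent, where each statement is required for all $\D \in \bbH(\A)$ and all $\eps > 0$:
\begin{enumerate}
\item[i.] there is $d \in \D_+$ satisfying \eqref{aperiodic};
\item[ii.] there are $\pi$ and a unit vector $\xi \in H_\pi^{\D}$ with $\diam K_\xi(x) < \eps$;
\item[iii.] there is $\D_0 \in \bbH(\D)$ with $\diam W_{\D_0}(x) < \eps$.
\end{enumerate}
The elements $x$ with these properties form a closed subspace of $\B$.
\end{lemma}

\begin{proof}
(i $\implies$ ii) Choose $\pi$ and a unit vector $\xi$ with $\pi(d)\xi = \xi$. Then $K_\xi(x) = K_\xi(dxd)$, which has diameter at most $2\dist(dxd,\A)$.

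(ii $\implies$ iii) Lemma \ref{excision}.

(iii $\implies$ i) Apply \eqref{disc} to a norm-one positive element of $\D_0$.

The last assertion follows from iii, by shrinking $\D$ twice to handle a sum.
\end{proof}

\subsection{Antiliminal Algebras} \label{antiliminal}

A $C^*$-algebra is \emph{antiliminal} if it has no non-zero abelian hereditary subalgebra. We recall the following from \cite[\S\S6.1--6.2]{Ped}. If $\A$ has an essential type I ideal, then every $\D \in \bbH(\A)$ contains an abelian member of $\bbH(\A)$. If not, then $\A$ has a non-zero antiliminal ideal, namely the annihilator of its largest type I ideal. A non-zero antiliminal algebra $\D$ has an infinite-dimensional irreducible representation. So by Glimm's lemma \cite[Prop.~4.10]{KR}, for each $m$ there is a non-zero $*$-homomorphism $C_0((0,1],M_m) \to \D$. This provides $v_1,\dots,v_m \in \D$ and $h \in \D_+$ with
\begin{equation} \label{glimm}
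    v_i^*v_j = \delta_{ij}h, \quad \|h\| = 1, \quad \sum_i v_iv_i^* \leq 1.
\end{equation}

\section{Unique Expectations}

\subsection{Arbitrary Inclusions}

We now prove the main result. Condition ii below should be compared with Lemma \ref{local}, where only vector states are allowed.

\begin{theorem} \label{main}
For any $C^*$-inclusion $\A \subseteq \B$, the following are equivalent:
\begin{enumerate}
\item[i.] $\A \subseteq \B$ has a unique pseudo-expectation;
\item[ii.] for all $x \in \B$, $\D \in \bbH(\A)$, and $\eps > 0$, there are $\pi$ and $\rho \in S_\pi^{\D}$ with $\diam K_\rho(x) < \eps$;
\item[iii.] $\A \subseteq \B$ is aperiodic on average.
\end{enumerate}
\end{theorem}

\begin{proof}
(i $\implies$ ii) Suppose ii fails for $x$, $\D$, and $\eps$. Write $x = x_1 + ix_2$ with $x_1, x_2 \in \B_{sa}$. Then
\[
    \diam K_\rho(x_1) + \diam K_\rho(x_2) \geq \eps
\]
for all $\pi$ and all $\rho \in S_\pi^{\D}$. Apply Lemma \ref{minimax} to $x_1,-x_1,x_2,-x_2$. For each $\pi$ we obtain $\Phi_{\pi,1},\dots,\Phi_{\pi,4} \in \Ext(\pi)$ such that
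\[
    \pi(d)^*\big(\Phi_{\pi,1}(x_1) - \Phi_{\pi,2}(x_1) + \Phi_{\pi,3}(x_2) - \Phi_{\pi,4}(x_2)\big)\pi(d) \geq \eps\pi(d^*d), ~ d \in \D.
\]
Glue the four families into pseudo-expectations $\theta_1,\dots,\theta_4$. Since $\Gamma$ is positive and $\A$-bimodular,
\[
    d^*\big(\theta_1(x_1) - \theta_2(x_1) + \theta_3(x_2) - \theta_4(x_2)\big)d \geq \eps d^*d, ~ d \in \D.
\]
Hence $\theta_1 \neq \theta_2$ or $\theta_3 \neq \theta_4$.

(ii $\implies$ iii) Given $x$, $\D$, and $\eps$, take $\rho$ as in ii and $\lambda \in K_\rho(x)$. Choose $\xi$ and $c_i \in \D$ as in \eqref{kadison}, and put $x' = \sum_i c_i^*xc_i$. By Lemma \ref{excision}, there is $\D_0 \in \bbH(\D)$ such that $\xi \in H_\pi^{\D_0}$ and $W_{\D_0}(x')$ lies within $\eps$ of $\lambda$. Kadison's theorem gives a norm-one positive $a \in \D_0$ with $\pi(a)\xi = \xi$. Set $d_i = c_ia \in \D$. By \eqref{disc},
\[
    \Big\|\sum_i d_i^*xd_i - \lambda a^2\Big\| \leq 2\eps,
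\]
while $\|\sum_i d_i^*d_i\| \geq \sum_i \|\pi(c_i)\xi\|^2 = 1$. Normalizing the $d_i$ can only improve the estimate.

(iii $\implies$ i) Let $\theta_1, \theta_2$ be pseudo-expectations, $x \in \B_{sa}$, and $y = \theta_1(x) - \theta_2(x)$. By symmetry it is enough to prove $y \leq 0$. Suppose not. We apply the preliminaries to the inclusion $\A \subseteq I(\A)$.

If $K_\rho(y)$ met $(-\infty,0]$ for all $\pi$ and all $\rho \in S_\pi^{\A}$, then Lemma \ref{minimax} would give extensions $\Phi_\pi$ with $\Phi_\pi(y) \leq 0$. These glue to the identity map of $I(\A)$, by rigidity, and so $y \leq 0$. Therefore $K_\rho(y) \subseteq (\gamma,\infty)$ for some $\rho$ and some $\gamma > 0$. By \eqref{kadison}, Lemma \ref{excision}, and \eqref{ray}, there are $c_i \in \A$ and $\D \in \bbH(\A)$ such that $y' = \sum_i c_i^*yc_i$ satisfies
\[
    d^*y'd \geq \gamma d^*d, ~ d \in \D.
\]
Now $y' = \theta_1(x') - \theta_2(x')$, where $x' = \sum_i c_i^*xc_i$. Choose $d_j \in \D$ satisfying \eqref{average} for $x'$ and $\eps = \gamma/2$. The map $\theta_1 - \theta_2$ is $\A$-bimodular, vanishes on $\A$, and has norm at most $2$. Thus $\|\sum_j d_j^*y'd_j\| < \gamma$. This contradicts $\sum_j d_j^*y'd_j \geq \gamma\sum_j d_j^*d_j$.
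\end{proof}

\subsection{Regular Inclusions}

Our next goal is to remove the averaging when $\B$ is spanned by normalizers. The key point is that all extensions of $\pi$ send a normalizer to multiples of a single operator.

\begin{lemma} \label{normalizer}
Let $n \in \B$ be a normalizer and $\C = C^*(\A \cup \A n\A)$. Suppose that some member of $\Ext(\pi)$ does not vanish at $n$. Then there are $T \in B(H_\pi)$ and a non-empty set $\Sigma \subseteq \bbT$ such that:
\begin{enumerate}
\item[i.] every $\Phi \in \Ext(\pi)$ satisfies $\Phi(n) = zT$ for some $z$ in the closed convex hull of $\Sigma$;
\item[ii.] for each $z \in \Sigma$, there is $\Phi_z \in \Ext(\pi)$ which is multiplicative on $\C$ and satisfies $\Phi_z(n) = zT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H = H_\pi$, and let $X$ be the closed span of $\A n\A$. It is an imprimitivity bimodule between the ideals of $\A$ spanned by $XX^*$ and $X^*X$. So the induced representation of $\A$ on $X \otimes_\pi H$ is zero or irreducible \cite[\S3.3]{RW}.

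Let $\Phi \in \Ext(\pi)$, with Stinespring dilation $\Phi = V^*\sigma(\cdot)V$. Then $V$ is an isometry which intertwines $\pi$ and $\sigma|_{\A}$. For any such isometry $V'$, the formula $x \otimes \xi \mapsto \sigma(x)V'\xi$ defines an isometric intertwiner on $X \otimes_\pi H$. In particular, $x \otimes \xi \mapsto \Phi(x)\xi$ is a bounded intertwiner $X \otimes_\pi H \to H$. By hypothesis it is non-zero for some $\Phi$. So by Schur's lemma there is a unitary intertwiner $U:X \otimes_\pi H \to H$. Fix $U$, and define $t:X \to B(H)$ by $t(x)\xi = U(x \otimes \xi)$. The same argument gives $X^* \otimes_\pi H \cong H$.

Return to an arbitrary $\Phi$. Identify the $\pi$-isotypic subspace of $\sigma|_{\A}$ with $H \otimes L$, so that $\A$ acts by $\pi \otimes 1$ and $V\xi = \xi \otimes \eta$ for a unit vector $\eta \in L$. Apply the previous paragraph to the isometries $V'\xi = \xi \otimes \zeta$, for unit vectors $\zeta \in L$. We find that $H \otimes L$ is invariant under $\sigma(X)$ and $\sigma(X^*)$, and that there is an isometry $W \in B(L)$ with
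\[
    \sigma(x)|_{H \otimes L} = t(x) \otimes W, ~ x \in X.
\]
Since $t(x)t(x)^* \otimes WW^* = \pi(xx^*) \otimes 1$ and $t \neq 0$, $W$ is unitary. We have
\[
    \Phi|_X = \langle W\eta,\eta \rangle t,
\]
and $\langle W\eta,\eta \rangle$ lies in the closed convex hull of the spectrum of $W$.

The restriction of $\sigma(\C)$ to $H \otimes L$ is contained in $B(H) \otimes C^*(W)$. For $z$ in the spectrum of $W$, evaluation at $z$ therefore gives a representation of $\C$ on $H$ which equals $\pi$ on $\A$ and $zt$ on $X$. Extend it to some $\Phi_z \in \Ext(\pi)$.

Let $\Sigma$ be the union of the spectra so obtained, as $\Phi$ varies. Fix $z_0 \in \Sigma$ and put $T = \overline{z_0}\Phi_{z_0}(n)$. Since $\pi(a)\Phi(n)\pi(b) = \Phi(anb)$ for $a, b \in \A$, the equality $\Phi|_X = zt$ implies $\Phi(n) = zT$. Both assertions follow.
\end{proof}

\begin{theorem} \label{regular}
A regular $C^*$-inclusion has a unique pseudo-expectation if and only if it is aperiodic.
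\end{theorem}

\begin{proof}
($\Rightarrow$) It suffices to check condition ii of Lemma \ref{local} for a normalizer $n$. Given $\D$ and $\eps$, Theorem \ref{main} provides $\pi$ and $\rho \in S_\pi^{\D}$ with $\diam K_\rho(n) < \eps$. By Lemma \ref{normalizer}, there is an operator $T$ (possibly $0$) such that $\Phi(n) \in \bbC T$ for all $\Phi \in \Ext(\pi)$. The numerical range of the compression of $T$ to $H_\pi^{\D}$ is convex, by the Toeplitz--Hausdorff theorem. So $\rho(T) = \langle T\xi,\xi \rangle$ for some unit vector $\xi \in H_\pi^{\D}$. Then $K_\xi(n) = K_\rho(n)$.

($\Leftarrow$) This is \cite[Thm.~3.6]{KM22}, and also a special case of Theorem \ref{main}.
\end{proof}

\begin{theorem} \label{essential}
For a regular $C^*$-inclusion $\A \subseteq \B$, the following are equivalent:
\begin{enumerate}
\item[i.] $\A \subseteq \B$ is hereditarily essential;
\item[ii.] $\A \subseteq \B$ is aperiodic and has a faithful pseudo-expectation;
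\item[iii.] $\A \subseteq \B$ has a unique pseudo-expectation, which is faithful.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that i holds if and only if every pseudo-expectation is faithful. So (ii $\implies$ iii $\implies$ i) is clear, and we must show that i implies aperiodicity. Let $n$ be a normalizer with $\|n\| \leq 1$, and let $\D \in \bbH(\A)$ and $0 < \eta < 1$. By Lemma \ref{local}, it suffices to find $\pi$ and a unit vector $\xi \in H_\pi^{\D}$ with $\diam K_\xi(n) \leq 12\sqrt{\eta}$.

Put
\[
    r(\D') = \sup\{|z|: z \in W_{\D'}(n)\} \quad \text{and} \quad r = \inf\{r(\D'): \D' \in \bbH(\D)\}.
\]
Choose $\D_0 \in \bbH(\D)$ with $r(\D_0) < r + \eta$. If $r = 0$, any unit vector in any $H_\pi^{\D_0}$ will do. So assume $r > 0$. After multiplying $n$ by a unimodular scalar, there is a state $\psi$ supported on $\D_0$ with $\psi(\re n) > r - \eta$. For a suitable member $d$ of an approximate unit of $\D_0$, the self-adjoint element
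\[
    b_0 = d(\re n)d - (r - \eta)d^2
\]
satisfies $\psi(b_0) > 0$. Its positive part $b$ is thus a non-zero element of $\C = C^*(\A \cup \A n\A)$.

If every $\pi$ had an extension vanishing at $b$, gluing would give a non-faithful pseudo-expectation. So we may fix $\pi$ such that $\Phi(b) \neq 0$ for all $\Phi \in \Ext(\pi)$. Since $b \in \overline{d\B d}$, we have $H_\pi^{\D_0} \neq 0$.

For each unit vector $\xi \in H_\pi^{\D_0}$, the compact set $K_\xi(n)$ contains a point of modulus at least $r$. Otherwise Lemma \ref{excision} would contradict the definition of $r$. In particular Lemma \ref{normalizer} applies, giving $T$ and $\Sigma$. Let $\Lambda$ be the numerical range of the compression of $T$ to $H_\pi^{\D_0}$. The two parts of that lemma show that
\[
    r \leq |w| \leq r + \eta, ~ w \in \Lambda.
\]
Since $\Lambda$ is convex, the parallelogram law gives
\[
    \diam \Lambda \leq 2\sqrt{(r+\eta)^2 - r^2} \leq 2\sqrt{3\eta}.
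\]

Let $z \in \Sigma$. As $\Phi_z$ is multiplicative on $\C$, the positive part of
\[
    \Phi_z(b_0) = \pi(d)\big(\re(zT) - (r - \eta)\big)\pi(d)
\]
is $\Phi_z(b) \neq 0$. Hence $\re(zw) > r - \eta$ for some $w \in \Lambda$, and so
\[
    |zw - r|^2 \leq (r+\eta)^2 - 2r(r - \eta) + r^2 \leq 5\eta.
\]
Now fix any unit vector $\xi \in H_\pi^{\D_0}$. We conclude that
\[
    |z\langle T\xi,\xi \rangle - r| \leq \sqrt{5\eta} + 2\sqrt{3\eta} < 6\sqrt{\eta}, ~ z \in \Sigma.
\]
By part i of Lemma \ref{normalizer}, $K_\xi(n)$ lies in the closed disc of radius $6\sqrt{\eta}$ about $r$.
\end{proof}

\section{Applications}

\subsection{Special Inclusions}

Here we apply the results above to crossed products, corners, and inclusions of finite index.

Crossed products by discrete groups and by inverse semigroups are regular. For any of their exotic completions, the inclusion is aperiodic exactly when the action is \cite[\S2]{KM22}. For group actions this means proper outerness, by \cite[Thm.~2.1]{K82}. So Theorem \ref{regular} yields the following extension of the theorem of \cite{Z19}, with no restriction on $\A$ and no faithfulness assumption.

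\begin{corollary}
Let $\B$ be an exotic crossed product, in the sense of \cite{KM22}, for an action of an inverse semigroup on a $C^*$-algebra $\A$ by Hilbert bimodules. Then $\A \subseteq \B$ has a unique pseudo-expectation if and only if the action is aperiodic.
\end{corollary}

Pitts and Zarikian proved that uniqueness passes to full corners, and the case of arbitrary corners was left open \cite[\S2.3]{Z26}.

\begin{corollary}
If $\A \subseteq \B$ has a unique pseudo-expectation and $\A_1 \in \bbH(\A)$, then so does $\A_1 \subseteq \overline{\A_1\B\A_1}$. In particular, so does $p\A p \subseteq p\B p$ for every non-zero projection $p \in \A$.
\end{corollary}

\begin{proof}
We have $\bbH(\A_1) \subseteq \bbH(\A)$. Compressing by an approximate unit of $\A_1$ shows that $\dist(y,\A_1) = \dist(y,\A)$ for $y \in \overline{\A_1\B\A_1}$. Thus \eqref{average} is inherited, and Theorem \ref{main} applies.
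\end{proof}

\begin{corollary} \label{special}
Suppose that $\A \subseteq \B$ has a unique pseudo-expectation. Then it is aperiodic in each of the following cases:
\begin{enumerate}
\item[i.] $\A$ has an essential type I ideal;
\item[ii.] there are a conditional expectation $E:\B \to \A$ and $\kappa > 0$ with $E(b) \geq \kappa b$ for all $b \in \B_+$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $x$, $\D$, and $\eps$. We check condition ii of Lemma \ref{local}. If $\D$ contains an abelian $\D_0 \in \bbH(\A)$, then $\dim H_\pi^{\D_0} \leq 1$ for all $\pi$. So every member of $S_\pi^{\D_0}$ is a vector state, and Theorem \ref{main} suffices. This covers case i, and in case ii it lets us assume that $\D$ is antiliminal.

In case ii, each $\Ext(\pi)$ spans a finite-dimensional space. Indeed, let $p \in \A^{**}$ be the support of a pure state $\omega_\xi \circ \pi$. For a non-zero projection $q \leq p$ in $\B^{**}$, we have $E^{**}(q) \in \bbC p$, and therefore $E^{**}(q) \geq \kappa p$. Hence $p\B^{**}p$ is finite-dimensional. The states $\omega_\xi \circ \Phi$ live on this corner, and an $\A$-bimodule map $\Phi$ is determined by $\omega_\xi \circ \Phi$.

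By Theorem \ref{main}, \eqref{kadison}, and two uses of Lemma \ref{excision}, there are $c_1,\dots,c_m \in \D$, $\lambda \in \bbC$, and $\D_0 \in \bbH(\D)$ such that $W_{\D_0}(\sum_i c_i^*xc_i)$ lies within $\eps$ of $\lambda$ and $W_{\D_0}(\sum_i c_i^*c_i)$ lies within $1/2$ of $1$. Choose $\pi$ such that $H_\pi^{\D_0}$ contains an infinite orthonormal sequence $(\xi_k)$. The set
\[
    F = \{1\} \cup \{\Phi(x): \Phi \in \Ext(\pi)\}
\]
is bounded and has finite-dimensional span. Passing to a subsequence, we may assume that $\langle S\pi(c_i)\xi_k,\pi(c_i)\xi_k \rangle$ converges uniformly for $S \in F$, for each $i$. Put $\zeta = \sum_i \pi(c_i)\xi_{k_i} \in H_\pi^{\D}$. Since $\xi_k \to 0$ weakly, we can choose $k_1 < \dots < k_m$ successively so that $\langle S\zeta,\zeta \rangle$ is as close as we like, uniformly on $F$, to
\[
    \lim_k \sum_i \langle S\pi(c_i)\xi_k,\pi(c_i)\xi_k \rangle.
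\]
In this way we arrange that $\|\zeta\|^2 \geq 1/3$ and $|\langle \Phi(x)\zeta,\zeta \rangle - \lambda| \leq 2\eps$ for all $\Phi \in \Ext(\pi)$. Then $\diam K_{\zeta/\|\zeta\|}(x) \leq 12\eps$.
\end{proof}

\subsection{Unique Pseudo-Expectation but No Aperiodicity}

We give two constructions which show that averaging cannot be omitted from Theorem \ref{main}. The first yields an inclusion of two copies of the CAR algebra $M_{2^\infty}$.

\begin{theorem} \label{CAR}
There is a unital inclusion $\A \subseteq \B$, with $\A \cong \B \cong M_{2^\infty}$, such that:
\begin{enumerate}
\item[i.] it has a unique pseudo-expectation, which is a faithful conditional expectation;
\item[ii.] for some $x \in \B_{sa}$, every state of $\A$ has state extensions $\psi_\pm$ to $\B$ with $\psi_+(x) \geq 1/2$ and $\psi_-(x) \leq -1/2$.
\end{enumerate}
In particular, $\A \subseteq \B$ is not aperiodic.
\end{theorem}

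\begin{proof}
We construct $\A_k = M_{N_k}$ and $\B_k = \A_k \otimes M_{m_k}$, where $N_k$ and $m_k$ are powers of $2$. Start with $N_0 = 1$ and $m_0 = 2$. Given $N_k$ and $m_k$, put $n_k = m_kN_k$ and identify $M_{n_k} = M_{m_k} \otimes M_{N_k}$. Let $G_k$ be the set of $n_k^2$ clock-and-shift unitaries in $M_{n_k}$. It contains $1$, and
\[
    n_k^{-2}\sum_{g \in G_k} gtg^* = \tr(t)1, ~ t \in M_{n_k},
\]
where $\tr$ is the normalized trace. Choose a $2^{-k-3}$-dense finite list of unitaries in $M_{n_k}$, whose length is a power of $2$. Let $u_1,\dots,u_{m_{k+1}}$ be all the products $gu$, counted with multiplicity, where $g \in G_k$ and $u$ is in the list. These are again $2^{-k-3}$-dense, and the average of the $u_stu_s^*$ is $\tr(t)1$.

Set $\A_{k+1} = \A_k \otimes M_{n_k}$, and embed $\B_k$ in $\B_{k+1} = \A_k \otimes M_{n_k} \otimes M_{m_{k+1}}$ by
\[
    a \otimes c \mapsto a \otimes \sum_s u_s(c \otimes 1)u_s^* \otimes e_{ss}.
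\]
This carries $\A_k$ into $\A_{k+1}$. Let $\A \subseteq \B$ be the inductive limits. Both are isomorphic to $M_{2^\infty}$.

(i) By the choice of the $u_s$, the maps $\id \otimes \tr:\B_k \to \A_k$ are compatible. They define a conditional expectation $E:\B \to \A$, which preserves the trace and is therefore faithful. Regard $G_k$ as a subset of $1 \otimes M_{n_k} \subseteq \A_{k+1}$, and put $\Theta_k(b) = n_k^{-2}\sum_{g \in G_k} gbg^*$. Then $\Theta_k = E$ on $\B_k$, so $\Theta_k \to E$ pointwise on $\B$. Given $b \in \B$ and a norm-one positive $d \in \D \in \bbH(\A)$, the elements $d_g = n_k^{-1}dg^*d \in \D$ satisfy
\[
    \sum_g d_g^*bd_g = d\Theta_k(dbd)d \to d^2E(b)d^2 \in \A \quad \text{and} \quad \sum_g d_g^*d_g \to d^4
\]
as $k \to \infty$. So the inclusion is aperiodic on average, and Theorem \ref{main} applies.

(ii) Let $x = \operatorname{diag}(1,-1) \in \B_0$ and $\lambda = \pm 1$. Let $\B_k$ act on $\bbC^{N_k} \otimes \bbC^{m_k}$. We claim that for each $\xi \in \bbC^{N_k}$, there is a unit vector $\zeta \in \bbC^{m_k}$ with
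\begin{equation} \label{eigen}
    \|(x - \lambda)(\xi \otimes \zeta)\| \leq (2^{-1} - 2^{-k-1})\|\xi\|.
\end{equation}
This is clear for $k = 0$. Assume it for $k$, and let $\xi \in \bbC^{N_k} \otimes \bbC^{n_k}$. Write $\xi = \sum_{i=1}^{N_k} \xi_i \otimes f_i$ with the $f_i$ orthonormal, and choose $\zeta_i$ satisfying \eqref{eigen} for $\xi_i$. Let $(e_i)$ denote the standard basis. The vectors $\zeta_i \otimes e_i \in \bbC^{m_k} \otimes \bbC^{N_k}$ are orthonormal, so there is a unitary $u \in M_{n_k}$ with $u(\zeta_i \otimes e_i) = f_i$ for all $i$. Viewing $x$ in $\B_k$, put $x_u = (1 \otimes u)(x \otimes 1)(1 \otimes u^*) \in \A_{k+1}$. Then
\[
    \|(x_u - \lambda)\xi\|^2 = \sum_i \|(x - \lambda)(\xi_i \otimes \zeta_i)\|^2 \leq (2^{-1} - 2^{-k-1})^2\|\xi\|^2.
\]
Pick $s$ with $\|u_s - u\| \leq 2^{-k-3}$, so that $\|x_{u_s} - x_u\| \leq 2^{-k-2}$. The image of $x$ in $\B_{k+1}$ is $\sum_s x_{u_s} \otimes e_{ss}$. Hence $\zeta = e_s$ proves the claim for $k + 1$.

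By \eqref{eigen} and convexity, every state of $\A_k$ extends to a state $\psi$ of $\B_k$, and then of $\B$, with $\lambda\psi(x) \geq 1/2$. Apply this to the restrictions of a given state of $\A$, and take a weak* cluster point as $k \to \infty$. This proves ii. Aperiodicity fails by Lemma \ref{local}.
\end{proof}

The second construction shows that case i of Corollary \ref{special} is sharp.

\begin{theorem} \label{dichotomy}
For a non-zero $C^*$-algebra $\A$, the following are equivalent:
\begin{enumerate}
\item[i.] $\A$ has an essential type I ideal;
\item[ii.] every inclusion $\A \subseteq \B$ with a unique pseudo-expectation is aperiodic.
\end{enumerate}
\end{theorem}

\begin{proof}
(i $\implies$ ii) Corollary \ref{special}.

(ii $\implies$ i) Suppose $\A$ has a non-zero antiliminal ideal $\A_0$. Embed $\A$ in $\prod_\phi B(H_\phi)$ using the GNS representations $(\pi_\phi,H_\phi,\xi_\phi)$ of all its pure states. Let $\J_0$ consist of the bounded families $y = (y_\phi)$ of uniformly bounded rank such that $y_\phi = 0$ whenever $\phi|_{\A_0} = 0$. Its closure $\J$ is an ideal of the product. Put $\B = \A + \J$.

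To verify \eqref{average}, it suffices to treat $y \in \J_0$, say with all ranks at most $r$. Let $\D \in \bbH(\A)$. If $\D \cap \A_0 = 0$, then $\D\A_0 = 0$, and so $dyd = 0$ for all $d \in \D$. Otherwise choose $v_1,\dots,v_m \in \D \cap \A_0$ as in \eqref{glimm}, and put $d_i = m^{-1/2}v_i$. For a unit vector $\eta \in H_\phi$, the vectors $\pi_\phi(v_i)\eta$ are orthogonal and have norm at most $1$. Thus
\[
    \Big|\sum_i \langle y_\phi\pi_\phi(v_i)\eta,\pi_\phi(v_i)\eta \rangle\Big| \leq \|y_\phi\|_1 \leq r\|y\|.
\]
So $\|\sum_i d_i^*yd_i\| \leq 2r\|y\|/m$, while $\|\sum_i d_i^*d_i\| = 1$. By Theorem \ref{main}, the pseudo-expectation is unique.

Now define $x \in \J_0$ by letting $x_\phi$ be the projection onto $\bbC\xi_\phi$ whenever $\phi|_{\A_0} \neq 0$. Each $\D \in \bbH(\A_0)$ is non-abelian, so it supports a pure state $\phi$ for which $\overline{\pi_\phi(\D)H_\phi}$ has dimension at least $2$. Vector states on this space show that $0, 1 \in W_{\D}(x)$. By Lemma \ref{local}, $\A \subseteq \B$ is not aperiodic.
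\end{proof}

\subsection{Injective Envelopes of Separable Algebras}

By rigidity, the identity map is the only pseudo-expectation for $\A \subseteq I(\A)$. We show that for separable $\A$, this inclusion can replace the one in the last proof.

\begin{theorem} \label{envelope}
Let $\A$ be a separable $C^*$-algebra with a non-zero antiliminal ideal $\A_0$. There is $y \in I(\A)_+$ such that every pure state of $\A$ supported on $\A_0$ has state extensions $\psi_\pm$ to $I(\A)$ with $\psi_+(y) \geq 3/4$ and $\psi_-(y) \leq 1/2$.
\end{theorem}

\begin{proof}
Take a countable weak* dense subset of the pure states supported on $\A_0$. List it as $(\phi_k)_{k \geq 1}$, so that each member occurs for infinitely many even $k$ and infinitely many odd $k$. Let $(a_k)$ be dense in the unit ball of $\A_{sa}$.

\emph{Step 1: Choice of averages.} Put $n_0 = 1$ and $F_1 = \{1,a_1\}$. Given $n_{k-1}$ and a finite self-adjoint set $F_k$ of contractions in $\tilde{\A}$, let
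\[
    \delta_k = 2^{-k}/(12n_{k-1}).
\]
By repeated use of Lemma \ref{excision}, choose $\D_k \in \bbH(\A_0)$ such that every state supported on $\D_k$ is within $\delta_k/2$ of $\phi_k$ at each element of $F_k$. Choose an integer $n_k \geq \max(n_{k-1},8|F_k|/\delta_k^2)$. Then choose $v_{k,1},\dots,v_{k,n_k}, h_k \in \D_k$ as in \eqref{glimm}, and set
\[
    F_{k+1} = F_k \cup \{a_{k+1}\} \cup \{w^*v_{k,i}v_{k,l}^*w: w \in F_k, ~ 1 \leq i, l \leq n_k\}.
\]
Represent $\A$ faithfully and non-degenerately on $H$, and let $q_k$ be the projection onto $\overline{\D_kH}$. Then
\begin{equation} \label{diagonal}
    \|q_kwq_k - \phi_k(w)q_k\| \leq \delta_k, ~ w \in F_k.
\end{equation}
For $t$ in $B(H)$ or in $I(\A)$, write $\Psi_k(t) = n_k^{-1}\sum_i v_{k,i}^*tv_{k,i}$. Note that $\Psi_k(1) = \Psi_k(q_k) = h_k$.

\emph{Step 2: Almost orthogonal projections.} Fix $N$. We define projections $g_k \leq q_k$ in the order $k = N, N-1, \dots, 1$. Put
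\[
    s_k = \sum_{k < j \leq N} g_j \quad \text{and} \quad R_k = \sum_{w \in F_k} q_kws_kw^*q_k,
\]
and let $g_k$ be the spectral projection of $R_k|_{q_kH}$ for $[0,\delta_k^2]$. Then
\begin{equation} \label{threshold}
    q_k - g_k \leq \delta_k^{-2}R_k \quad \text{and} \quad \|g_kws_kw^*g_k\| \leq \delta_k^2, ~ w \in F_k.
\end{equation}

For $0 \leq k \leq N$, let $Z_k:\bigoplus_{k < j \leq N} g_jH \to H$ be the summation map, so that $Z_kZ_k^* = s_k$. For $w \in F_{k+1}$, the operator $Z_k^*wZ_k$ has matrix $[g_jwg_l]_{j,l}$. By \eqref{diagonal}, its $j$th diagonal entry is within $\delta_j$ of $\phi_j(w)g_j$. The part of row $j$ to the right of the diagonal is $g_jwZ_j$, and the part of column $j$ below the diagonal is $(g_jw^*Z_j)^*$. Both have norm at most $\delta_j$, by \eqref{threshold}. Therefore
\begin{equation} \label{block}
    \Big\|Z_k^*wZ_k - \bigoplus_{k < j \leq N} \phi_j(w)g_j\Big\| \leq 3\sum_{j > k} \delta_j \leq \frac{1}{4n_k}, ~ w \in F_{k+1}.
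\end{equation}
Taking $k = 0$ and $w = 1$ gives $s_0 = \sum_{j=1}^N g_j \leq 5/4$.

Now let $1 \leq k \leq N$ and $w \in F_k$, and let $Y$ be the row $(v_{k,i}^*wZ_k)_i$. By \eqref{block}, the $n_k \times n_k$ operator matrix $Y^*Y$ is within $1/4$ of
\[
    \bigoplus_{k < j \leq N} \big[\phi_j(w^*v_{k,i}v_{k,l}^*w)\big]_{i,l} \otimes g_j.
\]
Each scalar matrix here is positive, with trace $\phi_j(w^*\sum_i v_{k,i}v_{k,i}^*w) \leq 1$. Hence $\|Y\|^2 \leq 2$. Since $YY^* = n_k\Psi_k(q_kws_kw^*q_k)$, it follows from \eqref{threshold} that
\begin{equation} \label{large}
    \Psi_k(1 - g_k) = \Psi_k(q_k - g_k) \leq \delta_k^{-2}\Psi_k(R_k) \leq \frac{2|F_k|}{n_k\delta_k^2} \leq \frac{1}{4}.
\end{equation}

\emph{Step 3: The element $y$.} Let $y_N$ be the sum of the $g_k$ with $k \leq N$ even, so that $0 \leq y_N \leq 5/4$. For even $k \leq N$ we have $y_N \geq g_k$. For odd $k \leq N$ we have $y_N \leq s_0 - g_k \leq 1/4 + (1 - g_k)$. So \eqref{large} gives
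\[
    \Psi_k(y_N) \geq h_k - 1/4 \quad (k \text{ even}), \qquad \Psi_k(y_N) \leq 1/2 \quad (k \text{ odd}).
\]
Take a weak* cluster point of $(y_N)$, and let $y$ be its image under a unital completely positive map $B(H) \to I(\A)$ which fixes $\A$. Then $y$ satisfies the same inequalities for all $k$.

Choose states $\omega_k$ of $I(\A)$ with $\omega_k(h_k) = 1$. Then $\psi_k = \omega_k \circ \Psi_k$ is a state supported on $\D_k$. It satisfies $\psi_k(y) \geq 3/4$ for even $k$, and $\psi_k(y) \leq 1/2$ for odd $k$. By the choice of $\D_k$, we have $\psi_k(a) - \phi_k(a) \to 0$ for all $a \in \A$. Any pure state supported on $\A_0$ is the limit of a subsequence of $(\phi_k)$ with even indices, and of one with odd indices. Cluster points of the corresponding $\psi_k$ are the required extensions.
\end{proof}

The \emph{regular monotone completion} $\overline{\A}$ is the monotone closure of $\tilde{\A}$ in $I(\A)$. Each self-adjoint $y \in \overline{\A}$ is the least upper bound in $\overline{\A}$ of $\{a \in \tilde{\A}_{sa}: a \leq y\}$ \cite{H81}. Hamana proved that $\overline{\A} = I(\A)$ when $\A$ is type I \cite[Thm.~6.6]{H81}; see also \cite{AF}. For separable algebras we obtain the converse, up to an essential ideal.

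\begin{corollary} \label{completion}
For a non-zero separable $C^*$-algebra $\A$, the following are equivalent:
\begin{enumerate}
\item[i.] $\A$ has an essential type I ideal;
\item[ii.] every inclusion $\A \subseteq \B$ whose pseudo-expectation is unique and faithful is aperiodic;
\item[iii.] $\A \subseteq I(\A)$ is aperiodic;
\item[iv.] $\overline{\A}$ is injective, i.e., $\overline{\A} = I(\A)$.
\end{enumerate}
In particular, the regular monotone completion of the CAR algebra is not injective.
\end{corollary}

\begin{proof}
(i $\implies$ ii) Corollary \ref{special}.

(ii $\implies$ iii) Rigidity.

(iii $\implies$ i) Theorem \ref{envelope} and Lemma \ref{local}.

(i $\implies$ iv) If $\J$ is an essential type I ideal, then $I(\J) = I(\A)$ \cite{H82}. So Hamana's theorem gives $I(\A) = \overline{\J} \subseteq \overline{\A}$.

(iv $\implies$ i) Suppose that $\overline{\A} = I(\A)$ and that i fails. Take $\A_0$ and $y$ as in Theorem \ref{envelope}. Let $p \in I(\A)$ be the smallest projection with $pd = d$ for all $d \in \A_0$. It is fixed under conjugation by the unitaries of $\tilde{\A}$, so it commutes with $\tilde{\A}$. Let $a \in \tilde{\A}_{sa}$ with $a \leq y$. Every pure state supported on $\A_0$ is at most $1/2$ at $a$, because it has an extension $\psi_-$. Hence $(a - 1/2)_+$ annihilates $\A_0$, and therefore $p$. Thus $a \leq p/2 + \|y\|p^\perp$. Taking the least upper bound gives
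\[
    y \leq p/2 + \|y\|p^\perp.
\]
But an extension $\psi_+$ satisfies $\psi_+(p) = 1$ and $\psi_+(y) \geq 3/4$, a contradiction.
\end{proof}

Separability cannot be dropped from Corollary \ref{completion}, since the hyperfinite $\mathrm{II}_1$ factor is injective and so satisfies iii and iv, but not i. We have not decided whether it is needed for the remaining equivalence.

\begin{question}
Are conditions i and ii of Corollary \ref{completion} equivalent for non-separable $\A$?
\end{question}

\end{document}
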